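\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of a uniqueness criterion]{A short proof of a uniqueness
criterion for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{R\'esum\'e:} R.~May \cite{May10} a \'etabli, pour $d\le4$,
l'unicit\'e des solutions de Leray dans
$L^{\frac{2}{1-r}}([0,T],B_\infty^{-r,\infty}(\R^d))$, $0<r<1$, et dans
$C([0,T],B_\infty^{-1,\infty}(\R^d))$. Nous en donnons une preuve courte, par
troncature dans la formule de Duhamel.\bigskip

\noindent\textbf{Abstract:} R.~May \cite{May10} established, for $d\le4$, the
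uniqueness of Leray solutions in
$L^{\frac{2}{1-r}}([0,T],B_\infty^{-r,\infty}(\R^d))$, $0<r<1$, and in
$C([0,T],B_\infty^{-1,\infty}(\R^d))$. We give a short proof, by truncation in
Duhamel's formula. It needs neither paraproducts nor an existence theory, and
for $r<1$ it works in every dimension.

\section{Introduction and statement of the results}

Let $d\ge2$ and $0<T<\infty$. The velocity $u$ and the pressure $\pi$ of a
viscous incompressible fluid filling $\R^d$ obey the system
\begin{equation}
\left\{
\begin{array}{l}
\partial_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla\pi=0,\\
\nabla\cdot u=0,\\
u(0)=u_0.
\end{array}\right.\tag{NS}
\end{equation}
Solutions are understood in the same sense as in \cite{May10}.

\begin{definition}
A \emph{weak solution} on $]0,T[$ is a vector field
\[
u\in L^2_{loc}([0,T[\times\R^d)\cap C([0,T[,\mathcal S'(\R^d))
\]
with $u(0)=u_0$ which, for some distribution $\pi$, satisfies the first two
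equations of (NS) in $\mathcal D'(]0,T[\times\R^d)$. It is a \emph{Leray
solution} if it also lies in $L^\infty([0,T],L^2)\cap L^2([0,T],H^1)$. No
energy inequality is required.
\end{definition}

\begin{notation}
We write $\mathcal P_{r,T}=L^{\frac2{1-r}}([0,T],B^{-r,\infty}_\infty)$ for
$0<r<1$, and $\mathcal P_{1,T}=C([0,T],B^{-1,\infty}_\infty)$.
\end{notation}

Such solutions exist for every divergence-free $u_0\in L^2$, by the method of
J.~Leray \cite{Ler}. The study of their uniqueness in $\mathcal P_{1,T}$ was
begun by J.-Y.~Chemin \cite{Che} and continued by P.~G.~Lemari\'e-Rieusset
\cite{Lem07} and R.~May \cite{May09}. Q.~Chen, C.~Miao and Z.~Zhang \cite{CMZ}
proved uniqueness in $\mathcal P_{r,T}$ for $r<\frac12$ and asked about the
remaining values of $r$. May answered their question.

\begin{theorem}[Theorem 2 of \cite{May10}]\label{thMay}
Let $d\le4$ and $r_1,r_2\in\,]0,1]$. Two Leray solutions
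$u_1\in\mathcal P_{r_1,T}$ and $u_2\in\mathcal P_{r_2,T}$ with the same initial
value coincide.
\end{theorem}

The heart of his proof is a bound on $\sqrt t\,\|u(t)\|_\infty$. For $r<1$ he
obtains it by identifying $u$ with a local smooth solution, through paraproduct
estimates in Chemin--Lerner spaces. He then proves a blow-up criterion for that
solution and weighted Besov estimates near $t=0$. For $r=1$ he quotes
\cite{Lem07,May09}. The recent and more transparent treatment of $r=1$ in
\cite{May26} still draws on paraproducts and on local smooth solutions.

We bound the weak solution directly, by one argument for all $r\in\,]0,1]$. This
gives Theorem \ref{thMay} in a slightly stronger form.

\begin{theorem}\label{thLeray}
Let $r_1,r_2\in\,]0,1]$, and suppose that $d\le4$ or that $r_1,r_2<1$. Two Leray
solutions $u_1\in\mathcal P_{r_1,T}$ and $u_2\in\mathcal P_{r_2,T}$ with the
same initial value coincide.
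\end{theorem}

The energy space plays only a small part. What we use is the following
hypothesis.

\begin{definition}
A weak solution $u$ on $]0,T[$ satisfies (H) if
\[
u\in L^p([0,T],L^q)\cap\mathcal P_{r,T}
\quad\text{for some}\quad 2<p<\infty,\quad 2\le q<\infty,\quad 0<r\le1,
\]
where, if $r=1$, we also require that $q>2$ and that $u(t)\in L^d+L^\infty$ for
almost every $t$. The last condition is automatic when $q\ge d$.
\end{definition}

\begin{theorem}\label{thUniq}
Two weak solutions which have the same initial value and satisfy {\rm(H)},
possibly with different exponents, coincide.
\end{theorem}

Both theorems follow from a regularity result.

\begin{theorem}\label{thReg}
If a weak solution $u$ satisfies {\rm(H)}, then
\[
\sup_{0<t<T}\sqrt t\,\|u(t)\|_\infty<\infty
\qquad\text{and}\qquad
\lim_{t\to0}\sqrt t\,\|u(t)\|_\infty=0.
\]
\end{theorem}

\begin{remark}
Theorems 3 and 4 of \cite{May10} have the same conclusions as Theorems
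\ref{thUniq} and \ref{thReg}. They assume $q\ge d$, with $p\ge\frac4{1+r}$ if
$r<1$ and $p>2$ if $r=1$. For $r<1$, the case of the regularity theorem that is
proved in \cite{May10}, we recover them in full and need only $p>2$, $q\ge2$.
We also recover the case $r=1$, which is quoted there, with one exception:
\emph{we do not prove these two statements when $r=1$ and $d=q=2$}. That
endpoint would imply uniqueness in $C([0,T],L^2(\R^2))$ with no assumption on
$\nabla u$, of which we know no proof; see \cite{Radu} for a recent discussion
of this problem on the torus. The exception does not affect Theorems
\ref{thMay} and \ref{thLeray}, which are proved in all cases.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thReg} truncates $\sqrt t\,|u|$ at a level $\lambda$
and applies Duhamel's formula over a time proportional to $t/\lambda^2$.
Truncation as a way to boundedness is due to E.~De Giorgi \cite{DG}, and has
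been applied to (NS) through energy inequalities, for instance by A.~Vasseur
\cite{Vas}. Fitting the scale to the level is the device of L.~I.~Hedberg
\cite{Hed} and of M.~Ledoux's proof of the refined Sobolev inequalities
\cite{Led}. Restarting the equation at a time where the Besov norm is small
comes from \cite{Lem07} and \cite[Proposition 8]{May10}, where the solution is
already known to be regular. The passage from Theorem \ref{thReg} to Theorem
\ref{thUniq} is that of \cite{Lem07,May09,May10}. The step that replaces the
earlier machinery is Proposition \ref{pTrunc}.
\end{remark}

Section 2 recalls the standard facts that we use. Section 3 derives Theorems
\ref{thLeray} and \ref{thUniq} from Theorem \ref{thReg}, which is proved in
Section 4.

\section{Preliminaries}

\subsection{Notations}
Function spaces are over $\R^d$, and $L^p_SL^q$ stands for $L^p([0,S],L^q)$. We
write $a_+=\max(a,0)$. Vectors and matrices carry the Euclidean norm, so that
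$|a\otimes b|=|a||b|$. Convolutions are in the space variable.

\subsection{Mild solutions of the Navier--Stokes equations}
Let $\mathbb P$ be the Leray projector. The operator
$e^{t\Delta}\mathbb P\nabla\cdot$ is the convolution with a kernel
$K_t(x)=t^{-\frac{d+1}2}K_1(x/\sqrt t)$, where $K_1\in L^1$
\cite[Chapter 11]{Lem02}. Let $k_t(x)$ be the operator norm of $K_t(x)$. Then
\begin{equation}\label{kernel}
\|k_t\|_1=\kappa\,t^{-1/2},\qquad\kappa=\kappa(d).
\end{equation}
Every weak solution $u\in L^2_TL^q$, $2\le q<\infty$, is mild (see \cite{FLT}
or \cite[Chapter 11]{Lem02}): for $0\le s<t<T$,
\begin{equation}\label{duhamel}
u(t)=e^{(t-s)\Delta}u(s)-\int_s^tK_{t-t'}*(u\otimes u)(t')\,dt'
\quad\text{in }\mathcal S'.
\end{equation}
For almost every $t$ we have $u(t)\in L^q$ and
$\int_0^t(t-t')^{-1/2}\|u(t')\|_q^2\,dt'<\infty$. For such a $t$ and every
$s<t$, the integral in \eqref{duhamel} converges absolutely in $L^{q/2}$, and
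the identity holds almost everywhere in $x$.

\subsection{Besov spaces}
For $r>0$ we use on $B^{-r,\infty}_\infty$ the norm
\begin{equation}\label{besov}
\|f\|_{B^{-r,\infty}_\infty}
=\sup_{0<\tau\le T}\tau^{r/2}\|e^{\tau\Delta}f\|_\infty,
\end{equation}
which is equivalent to the usual one \cite[Chapter 5]{Lem02}. Nothing else about
these spaces is needed.

\section{Proof of Theorems \ref{thLeray} and \ref{thUniq}}

In this section we take Theorem \ref{thReg} for granted.

\subsection{Proof of Theorem \ref{thUniq}}
Let $u_1,u_2$ be the two solutions and let $p>2$ be the smaller of their time
exponents. Put $w=u_1-u_2$ and
\[
h(t)=\sup_{y\in\R^d}\int_{B(y,1)}|w(t,x)|\,dx,\qquad
\eta(S)=\sup_{0<t<S}\sqrt t\,\bigl(\|u_1(t)\|_\infty+\|u_2(t)\|_\infty\bigr).
\]
Then $h\in L^p(0,T)$. By \eqref{duhamel},
\[
w(t)=-\int_0^tK_{t-s}*(w\otimes u_1+u_2\otimes w)(s)\,ds.
\]
The norm defining $h$ is translation invariant, so \eqref{kernel} gives, for
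almost every $t<S$,
\[
h(t)\le\kappa\,\eta(S)\int_0^t\frac{h(s)\,ds}{\sqrt{s(t-s)}}
=\kappa\,\eta(S)\int_0^1\frac{h(\sigma t)\,d\sigma}{\sqrt{\sigma(1-\sigma)}}.
\]
By Minkowski's inequality,
\[
\|h\|_{L^p(0,S)}\le\kappa\,\eta(S)\,\|h\|_{L^p(0,S)}
\int_0^1\sigma^{-\frac12-\frac1p}(1-\sigma)^{-\frac12}\,d\sigma.
\]
The integral is finite since $p>2$, and $\eta(S)\to0$ as $S\to0$ by Theorem
\ref{thReg}. Hence $u_1=u_2$ on $[0,S[$ for some $S>0$.

Let $S_*\le T$ be the largest such $S$. If $S_*<T$, then $u_1(S_*)=u_2(S_*)$ by
continuity in $\mathcal S'$. The solutions $u_i(S_*+\cdot)$ satisfy (H) on
$]0,T-S_*[$, so they too agree for a short time, which is a contradiction.
$\blacksquare$

\subsection{Proof of Theorem \ref{thLeray}}
Let $m=2+\frac4d$. The Gagliardo--Nirenberg inequality
$\|f\|_m^m\le C\|f\|_2^{4/d}\|f\|_{H^1}^2$ shows that every Leray solution lies
in $L^m_TL^m$. If $d\le4$, it also satisfies $u(t)\in H^1\subset L^d$ for almost
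every $t$. Thus $u_1$ and $u_2$ satisfy (H) with $p=q=m>2$, and Theorem
\ref{thUniq} applies. $\blacksquare$

\section{Proof of Theorem \ref{thReg}}

Let $u$ satisfy (H), and put $v(t,x)=\sqrt t\,|u(t,x)|$. For
$0<\theta\le\frac12$ and measurable $f\ge0$, define
\[
A_\theta f(t)=2\sqrt t\int_0^\theta k_{\sigma t}*f\bigl((1-\sigma)t\bigr)\,d\sigma.
\]
Substitute $t'=(1-\sigma)t$ in \eqref{duhamel} and use
$|u(t')|^2\le2v(t')^2/t$ for $t'\ge t/2$. This gives, for almost every $t$ and
every $s\in[(1-\theta)t,t[$,
\begin{equation}\label{point}
v(t)\le\sqrt t\,\|e^{(t-s)\Delta}u(s)\|_\infty+A_\theta(v^2)(t)
\quad\text{a.e. in }\R^d.
\end{equation}
The operator $A_\theta$ is additive and monotone. By \eqref{kernel} and Young's
inequality,
$\|A_\theta f(t)\|_b\le2\kappa\int_0^\theta\sigma^{-1/2}\|f((1-\sigma)t)\|_b\,d\sigma$
for $b\ge1$. Integrating in $t$, and computing $A_\theta1$ directly, we get for
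all $S>0$
\begin{equation}\label{A}
\|A_\theta f\|_{L^1_SL^b}\le8\kappa\sqrt\theta\,\|f\|_{L^1_SL^b},
\qquad A_\theta1=4\kappa\sqrt\theta.
\end{equation}

The proof consists of three propositions. The first says that $s$ can be chosen
so that the linear term in \eqref{point} is small.

\begin{proposition}\label{pSmall}
For every $\eps>0$ there is $\delta\in\,]0,T]$ with the following property. If
$0<\tau\le\delta$ and $\tau<t<T$, then
$\|e^{(t-s)\Delta}u(s)\|_\infty\le\eps/\sqrt\tau$ for some $s\in[t-\tau,t[$.
\end{proposition}

The second says that $v$ is slightly better than square integrable.

\begin{proposition}\label{pTail}
There are $b\ge1$ and $\alpha>0$ such that
\[
\sup_{\lambda>0}\lambda^{1+\alpha}\|(v-\lambda)_+\|_{L^1_TL^b}<\infty.
\]
\end{proposition}

The third turns these two facts into a pointwise bound. It makes no reference
to the equation.

\begin{proposition}\label{pTrunc}
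Let $b\ge1$, $\alpha,S,\eps>0$ and $0<\theta_0\le\frac12$, with
\begin{equation}\label{eps}
32\kappa\eps\,(1+1/\alpha)<1.
\end{equation}
Let $v\ge0$ be measurable on $]0,S[\times\R^d$, with
$\sup_{\lambda>0}\lambda^{1+\alpha}\|(v-\lambda)_+\|_{L^1_SL^b}<\infty$. Suppose
that for each $\theta\in\,]0,\theta_0]$,
\begin{equation}\label{main}
v\le\frac\eps{\sqrt\theta}+A_\theta(v^2)\quad\text{a.e.}
\end{equation}
Then $v\le2\eps/\sqrt{\theta_0}$ almost everywhere.
\end{proposition}

We first deduce the theorem.\medskip

\noindent\textbf{Proof of Theorem \ref{thReg}:} Take $b$ and $\alpha$ from
Proposition \ref{pTail}, any $\eps>0$ satisfying \eqref{eps}, and the
corresponding $\delta$ from Proposition \ref{pSmall}. Let $0<S\le T$ and
$\theta_0=\min(\frac12,\frac\delta S)$. If $t<S$ and $\theta\le\theta_0$, then
$\tau=\theta t\le\delta$, so \eqref{point} and Proposition \ref{pSmall} give
\eqref{main}. By Proposition \ref{pTrunc},
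\[
\sqrt t\,\|u(t)\|_\infty\le2\eps\max(2,S/\delta)^{1/2}
\]
for almost every $t\in\,]0,S[$, and then for every such $t$ by continuity in
$\mathcal S'$. The choice $S=T$ proves the first assertion. The choice
$S=\delta$ gives $\sqrt t\,\|u(t)\|_\infty\le2\sqrt2\,\eps$ on $]0,\delta[$.
This proves the second, as $\eps$ can be taken arbitrarily small.
$\blacksquare$

\subsection{Proof of Proposition \ref{pSmall}}
Suppose first that $r<1$, and let $g(s)=\|u(s)\|_{B^{-r,\infty}_\infty}$. Choose
$\delta$ so that the $L^{\frac2{1-r}}$ norm of $g$ on every interval of length
at most $\delta$ is at most $\eps/\sqrt2$. Then $[t-\tau,t-\frac\tau2]$ contains
a time $s$ with $g(s)\le(\tau/2)^{-\frac{1-r}2}\eps/\sqrt2$. By \eqref{besov},
\[
\|e^{(t-s)\Delta}u(s)\|_\infty\le(\tau/2)^{-r/2}g(s)\le\eps/\sqrt\tau.
\]

Now let $r=1$, and put $\phi_\tau(s)=\sqrt\tau\,\|e^{\tau\Delta}u(s)\|_\infty$
for $0<\tau\le T$. By \eqref{besov},
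$|\phi_\tau(s)-\phi_\tau(s')|\le\|u(s)-u(s')\|_{B^{-1,\infty}_\infty}$, so these
functions are equicontinuous on $[0,T]$. For almost every $s$ we have
$u(s)\in L^d+L^\infty$. We can then write $u(s)=f_1+f_2$ with $f_2$ bounded and
$\|f_1\|_d$ as small as we like, and
\[
\phi_\tau(s)\le C_d\|f_1\|_d+\sqrt\tau\,\|f_2\|_\infty.
\]
Thus, as $\tau\to0$, $\phi_\tau$ tends to $0$ on a dense subset of $[0,T]$, and
therefore uniformly. It remains to take $s=t-\tau$. $\blacksquare$

\subsection{Proof of Proposition \ref{pTail}}
If $q>2$, let $m=\min(p,q)>2$, $b=q/m$ and $\alpha=m-2$. The claim follows from
$(v-\lambda)_+\le\lambda^{1-m}v^m$ and $v^m\in L^1_TL^b$. This is the only case
used in Theorem \ref{thLeray}.

If $q=2$, then $r<1$. Take $b=1$, and $\alpha>0$ so small that
\[
\beta:=1-r(1+\alpha)\quad\text{satisfies}\quad\beta\,(1-2/p)\ge\alpha.
\]
For $\lambda\le2$ the bound $(v-\lambda)_+\le v^2/\lambda$ suffices. For
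$\lambda>2$, use \eqref{point} with $\sqrt\theta=\lambda^{-1-\alpha}$ and
$s=(1-\theta)t$. With $g$ as above, the linear term is at most
$T^{\frac{1-r}2}\lambda^{1-\beta}g((1-\theta)t)$. Since $g\in L^1(0,T)$, this
exceeds $\lambda$ only on a set of times $E$ of measure
$|E|\le C\lambda^{-\beta}$. Outside $E$ we have
$(v-\lambda)_+\le A_\theta(v^2)$, and on $E$ we use
$(v-\lambda)_+\le v^2/\lambda$. By \eqref{A} and H\"older's inequality,
\[
\|(v-\lambda)_+\|_{L^1_TL^1}
\le8\kappa\lambda^{-1-\alpha}\|v\|_{L^2_TL^2}^2
+\lambda^{-1}|E|^{1-\frac2p}\|v\|_{L^p_TL^2}^2
\le C'\lambda^{-1-\alpha}.\quad\blacksquare
\]

\subsection{Proof of Proposition \ref{pTrunc}}
Write $\|\cdot\|$ for the norm of $L^1_SL^b$, and set
\[
\lambda_0=\frac{2\eps}{\sqrt{\theta_0}},\qquad
N=\sup_{\lambda\ge\lambda_0}\lambda^{1+\alpha}\|(v-\lambda)_+\|<\infty.
\]
Given $\lambda\ge\lambda_0$, define $\theta\le\theta_0$ by
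$\sqrt\theta=2\eps/\lambda$. Insert $v^2\le\lambda^2+(v^2-\lambda^2)_+$ in
\eqref{main}. By \eqref{A} and \eqref{eps} we have
$A_\theta(\lambda^2)=8\kappa\eps\lambda\le\lambda/2$, while
$\eps/\sqrt\theta=\lambda/2$. Hence
\begin{equation}\label{level}
(v-\lambda)_+\le A_\theta\bigl((v^2-\lambda^2)_+\bigr)\quad\text{a.e.}
\end{equation}
On the other hand, the identity
\[
(v^2-\lambda^2)_+=2\lambda\,(v-\lambda)_++2\int_\lambda^\infty(v-\mu)_+\,d\mu
\]
and Minkowski's inequality give
$\|(v^2-\lambda^2)_+\|\le2(1+1/\alpha)N\lambda^{-\alpha}$. Taking norms in
\eqref{level} and using \eqref{A}, we obtain
\[
\|(v-\lambda)_+\|\le\frac{16\kappa\eps}\lambda\cdot
2\Bigl(1+\frac1\alpha\Bigr)N\lambda^{-\alpha}.
\]
Therefore $N\le32\kappa\eps(1+1/\alpha)N$. Since $N$ is finite, \eqref{eps}
forces $N=0$, that is, $v\le\lambda_0$ almost everywhere. $\blacksquare$

\end{document}
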